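# Nearest Parseval frames by rounding the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiumiento determined the Parseval frames nearest to a given frame in an infinite-dimensional Hilbert space. We give a one-page proof that uses only the polar decomposition, the spectral theorem, and the basis independence of the Hilbert–Schmidt norm. The argument applies to every bounded operator and finds all minimizers. It also corrects the original uniqueness criterion in one case.

## 1. The theorem

Hilbert spaces are complex, and projections are orthogonal. A sequence $\{f_i\}$ in a closed subspace $\mathcal K$ of a Hilbert space $\mathcal H$ is a *frame* in $\mathcal K$ if there are $A,B>0$ with
$$A\|f\|^2\le\sum_i|\langle f,f_i\rangle|^2\le B\|f\|^2\qquad(f\in\mathcal K).$$
It is *Parseval* if one can take $A=B=1$. Its *synthesis operator* is $F:\ell^2\to\mathcal H$, $Fe_i=f_i$.

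The synthesis operators of Parseval frames in closed subspaces of $\mathcal H$ are exactly the partial isometries $\ell^2\to\mathcal H$. As in [5], the zero subspace is allowed. If $F=U|F|$ is the polar decomposition, with $\ker U=\ker F$, then the vectors $u_i=Ue_i$ form the *canonical* Parseval frame.

The following is the main theorem of [5] (Theorem 5.3, together with Theorem 2.1), with its uniqueness clause corrected. References to [5] are to the arXiv version of November 2017.

**Theorem 1.** *Let $\{f_i\}$ be a frame in $\mathcal K\subseteq\mathcal H$, and suppose that $\sum\|f_i-x_i\|^2<\infty$ for some Parseval frame $\{x_i\}$ in a subspace of $\mathcal H$. Put*
$$E=1_{(0,1/2]}(|F|),\qquad M=\ker(|F|-\tfrac12I).$$

1. *We have $\sum\|f_i-u_i\|^2<\infty$. The operator $|F|$ has an orthonormal basis of eigenvectors, and $E$ has finite rank.*
2. *The sequence $\{u_i-UEe_i\}$ is a Parseval frame, and*
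$$\sum_i\|f_i-(u_i-UEe_i)\|^2\le\sum_i\|f_i-x_i\|^2$$
*for every Parseval frame $\{x_i\}$ in any subspace of $\mathcal H$.*
3. *The minimizers are exactly the sequences $\{u_i-UEe_i+UGe_i\}$, where $G$ is a projection onto a subspace of $M$. There is exactly one if $M=\{0\}$. There are exactly two if $\dim M=1$, and infinitely many if $\dim M\ge2$.*

**The correction.** Theorem 5.3 of [5] asserts uniqueness also when $\dim M=1$. This is false. For the frame $(\frac12e_1,e_2,e_3,\dots)$ in $\ell^2$, the minimizer given there is $(0,e_2,e_3,\dots)$, at squared distance $\frac14$. The Parseval frame $(e_1,e_2,e_3,\dots)$ is at the same distance. Every other assertion of that theorem is contained in Theorem 1.

### Previous results

Frank, Paulsen and Tiballi [7] proved that $\{u_i\}$ is the unique minimizer among Parseval frames whose synthesis operator has the same kernel as $F$. For matrices, the unrestricted problem was studied by Laszkiewicz and Ziętak [9]. Antezana and Chiumiento [1] solved it for all unitarily invariant norms, using the Lidskii–Mirsky–Wielandt theorem. The tie between adjacent ranks at a singular value $\frac12$ already appears in [1, Theorem 3.7(b)].

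The only proof of the infinite-dimensional theorem that I know is that of [5]. It classifies the connected components of the set of competitors by a Fredholm index, minimizes on each component, and then compares the components. It uses:

- orbit theorems for restricted unitary groups;
- the Lidskii–Mirsky–Wielandt theorem and the matrix theorem of [1], with finite-rank approximation;
- Maher's theorem on local extrema and a simultaneous singular value decomposition.

Chiumiento and Massey [6, §3.2] later treated the component of index zero in symmetrically normed ideals, again using Lidskii's inequality.

### What is new

The proof below uses none of these tools and does not divide the competitors into components. It proves the following statement, in which $F$ need not have closed range.

**Theorem 2.** *Let $F=U|F|:\mathcal H_1\to\mathcal H_2$ be a bounded operator, and put*
$$Y=U\,1_{(1/2,\infty)}(|F|),\qquad N=1_{\{1/2\}}(|F|).$$
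*Then $Y$ is a partial isometry, and every partial isometry $X:\mathcal H_1\to\mathcal H_2$ satisfies*
$$\|F-Y\|_2\le\|F-X\|_2 .$$
*If the left side is finite, equality holds if and only if $X=Y+UG$ for a projection $G\le N$.*

Here $\|Z\|_2^2=\sum_v\|Zv\|^2\in[0,\infty]$, where $v$ runs through any orthonormal basis. Recall that $\|Z^*\|_2=\|Z\|_2$.

The idea is that the self-adjoint dilation of a partial isometry has spectrum in $\{-1,0,1\}$. In an eigenbasis of the dilated *competitor*, the problem becomes that of rounding a real number to $-1$, $0$ or $1$.

Both ingredients are classical. The dilation is due to Jordan and Wielandt. Approximating a normal operator by rounding its spectrum is due to Halmos [8] for the operator norm, and to Bouldin [4] and Bhatia [3] for Schatten and other norms. After dilation, our inequality is an elementary case of Bouldin's, and we prove it directly. The contribution here is the reduction to this case, the short treatment of equality, and the resulting correction.

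Sections 2 and 3 contain the whole proof. Section 4 is a complement that also recovers the component-by-component approximation theorems of [5]. We consider only the Hilbert–Schmidt norm.

## 2. Proof of Theorem 2

If $R\le U^*U$ is a projection, then $UR$ is a partial isometry. In particular $Y$ and all the operators $Y+UG$ are partial isometries.

**Rounding.** For real $t$, let
$$\rho(t)=\operatorname{sgn}(t)\,1_{\{|t|>1/2\}},\qquad \tau(t)=\operatorname{sgn}(t)\,1_{\{|t|=1/2\}}.$$
Then $\rho(t)$ is a point of $\{-1,0,1\}$ nearest to $t$. More precisely, for $\varepsilon\in\{-1,0,1\}$,
$$|t-\varepsilon|\ge|t-\rho(t)|,\quad\text{with equality if and only if}\quad \varepsilon=\rho(t)+\tau(t)\varepsilon^2. \tag{1}$$
Indeed, the last condition says that $\varepsilon=\rho(t)$ if $|t|\ne\frac12$, that $\varepsilon\in\{0,1\}$ if $t=\frac12$, and that $\varepsilon\in\{0,-1\}$ if $t=-\frac12$.

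**Dilation.** For $Z:\mathcal H_1\to\mathcal H_2$, define the self-adjoint operator
$$\widehat Z=\begin{pmatrix}0&Z^*\\ Z&0\end{pmatrix}\quad\text{on }\mathcal H_1\oplus\mathcal H_2 .$$
Then $\|\widehat Z\|_2^2=2\|Z\|_2^2$ and $\widehat Z^{\,2}=Z^*Z\oplus ZZ^*$. Put $T=\widehat F$ and $S=\widehat X$.

Each of $\rho,\tau$ has the form $\varphi(t)=t\psi(t^2)$, with $\psi$ a bounded real Borel function. So $\varphi(T)=T\psi(T^2)$ is self-adjoint and off-diagonal, with lower left entry $F\psi(F^*F)=U\varphi(|F|)$. Thus
$$\rho(T)=\widehat Y,\qquad \tau(T)=\widehat{UN}.$$

**The inequality.** Since $XX^*X=X$, we have $S^3=S$. Hence there is an orthonormal basis of vectors $v$ with $Sv=\varepsilon_vv$ and $\varepsilon_v\in\{-1,0,1\}$. Let $\mu_v$ be the spectral measure of $T$ at $v$. By (1),
$$\|(T-S)v\|^2=\int|t-\varepsilon_v|^2\,d\mu_v\ \ge\ \int|t-\rho(t)|^2\,d\mu_v=\|(T-\widehat Y)v\|^2. \tag{2}$$
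Summing over $v$ gives $2\|F-X\|_2^2\ge2\|F-Y\|_2^2$.

**Equality.** Suppose that $\|F-X\|_2=\|F-Y\|_2<\infty$. Then (2) is an equality for each $v$. By (1), $\varepsilon_v=\rho(t)+\tau(t)\varepsilon_v^2$ for $\mu_v$-almost every $t$. This means that $Sv=\rho(T)v+\tau(T)S^2v$ for each $v$, so
$$S-\rho(T)=\tau(T)S^2. \tag{3}$$
The lower left entry of (3) reads $X-Y=UG$, where $G=NX^*X$.

The left side of (3) is self-adjoint, so $S^2=X^*X\oplus XX^*$ commutes with $\tau(T)$. It therefore commutes with $\tau(T)^2=N\oplus UNU^*$. Thus the projections $N$ and $X^*X$ commute, and $G$ is a projection with $G\le N$.

Conversely, let $G\le N$ be a projection. Then $(F-Y)G=\frac12UG$, so
$$F-(Y+UG)=(F-Y)(I-2G).$$
Since $I-2G$ is unitary, $\|F-(Y+UG)\|_2=\|F-Y\|_2$. ∎

## 3. Proof of Theorem 1

If $X$ is the synthesis operator of $\{x_i\}$, then $\sum\|f_i-x_i\|^2=\|F-X\|_2^2$. Also $Y=U-UE$. Theorem 2 therefore gives $\|F-Y\|_2<\infty$, part 2, and the list of minimizers in part 3.

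Distinct projections $G$ give distinct minimizers, because $U^*UG=G$. So the minimizers correspond bijectively to the closed subspaces of $M$, which gives the count.

For part 1, the lower frame bound places the spectrum of $|F|$ in $\{0\}\cup[c,\infty)$ for some $0<c\le\frac12$. On this set, $|t-\operatorname{sgn}t|\le c^{-1}|t-\rho(t)|$. Hence
$$\|F-U\|_2=\big\||F|-U^*U\big\|_2\le c^{-1}\big\||F|-\rho(|F|)\big\|_2=c^{-1}\|F-Y\|_2<\infty .$$
Thus $|F|-I$ is a self-adjoint Hilbert–Schmidt operator on $(\ker F)^\perp$. This space therefore has an orthonormal basis $\{g_j\}$ with
$$|F|g_j=s_jg_j,\qquad s_j\ge c,\qquad \sum_j(s_j-1)^2=\|F-U\|_2^2<\infty. \tag{4}$$
Only finitely many $s_j$ are at most $\frac12$, and $E$ projects onto the span of the corresponding $g_j$. ∎

## 4. Complement: minimizers of prescribed index

Theorems 4.6, 4.8 and 4.9 of [5] are intermediate steps in the original proof. We did not need them, but they are of independent interest. They all follow from one identity, obtained again by treating $F$ and $F^*$ together.

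Keep the hypotheses of Theorem 1 and the notation (4). For a partial isometry $X$ with $\|F-X\|_2<\infty$, put
$$P=U^*U,\quad P'=UU^*,\quad Q=X^*X,\quad Q'=XX^*.$$
Then $X-U$, $P-Q$ and $P'-Q'$ are Hilbert–Schmidt. Let $\mathcal Q^k$ be the set of such $X$ for which $C=QP:\operatorname{ran}P\to\operatorname{ran}Q$ has Fredholm index $k$. These are the sets over which [5] minimizes.

**Theorem 3.** *Suppose that $\mathcal Q^k\neq\emptyset$, and minimize $\|F-X\|_2$ over $\mathcal Q^k$.*

*(a) If $k\le0$, minimizers exist. They are exactly the operators $U+W$, where $W$ is a partial isometry of rank $-k$ with $WP=0=P'W$. In particular, $U$ is the only minimizer for $k=0$.*

*(b) If $k>0$, let $\theta=\inf_{\#J=k}\max_{j\in J}s_j$. The minimizers are exactly the operators $U(I-D)$, where $D$ is a projection of rank $k$ with*
$$1_{(0,\theta)}(|F|)\le D\le 1_{(0,\theta]}(|F|).$$
*Their number is zero, one or infinite according as $\#\{j:s_j\le\theta\}$ is less than, equal to or greater than $k$.*

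*Proof.* Let $X\in\mathcal Q^k$. We first derive the standard trace formula for the index (compare [2]):
$$k=\|(I-Q)P\|_2^2-\|Q(I-P)\|_2^2=\|(I-Q')P'\|_2^2-\|Q'(I-P')\|_2^2. \tag{5}$$
The first difference is $\operatorname{tr}(I-C^*C)-\operatorname{tr}(I-CC^*)$, and both traces are finite. The nonzero eigenvalues of $C^*C$ and $CC^*$ agree with multiplicity, so this difference is $\dim\ker C-\dim\ker C^*=k$. Likewise, the second difference is the index of $Q'P':\operatorname{ran}P'\to\operatorname{ran}Q'$. The partial isometries $U$ and $X$ identify that operator with
$$X^*U=C+X^*(U-X):\operatorname{ran}P\to\operatorname{ran}Q,$$
a compact perturbation of $C$. This proves (5).

The vectors $h_j=Ug_j$ form an orthonormal basis of $\operatorname{ran}P'$. Define
$$a_j=1-\tfrac12\big(\|Xg_j\|^2+\|X^*h_j\|^2\big)\in[0,1],\qquad \delta_j=\|Qg_j-X^*h_j\|^2,$$
$$\beta=\tfrac12\big(\|X(I-P)\|_2^2+\|X^*(I-P')\|_2^2\big).$$
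Averaging the two expressions in (5) gives $\sum_ja_j=k+\beta$. Expanding $\delta_j$ gives
$$2\operatorname{Re}\langle Xg_j,h_j\rangle=2-2a_j-\delta_j. \tag{6}$$
Since $Fg_j=s_jh_j$ and $F^*h_j=s_jg_j$, it follows that
$$\tfrac12\big(\|(F-X)g_j\|^2+\|(F-X)^*h_j\|^2\big)=(s_j-1)^2-a_j+s_j(2a_j+\delta_j).$$
Sum over $j$ and add $\beta$, the contribution of $\ker F$ and $\ker F^*$. We obtain
$$\|F-X\|_2^2=\|F-U\|_2^2-k+\sum_js_j(2a_j+\delta_j). \tag{7}$$

(a) By (5), both $\ker P$ and $\ker P'$ have dimension at least $-k$. So operators $W$ as in the statement exist. Each $U+W$ lies in $\mathcal Q^k$ and makes the nonnegative sum in (7) vanish.

Conversely, suppose that the sum vanishes. Then (6) and $\|X\|\le1$ give $Xg_j=h_j$ and $X^*h_j=g_j$ for all $j$. Hence $W=X-U$ satisfies $WP=0=P'W$, and $Q=P+W^*W$. So $W^*W$ is a projection, and its rank is $-k$ by (5).

(b) By (5), $k\le\operatorname{rank}P$, so $c\le\theta<\infty$. By the definition of $\theta$, the set $L=\{j:s_j<\theta\}$ has fewer than $k$ elements. Since $0\le a_j\le1$,
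$$\sum_js_ja_j=\theta(k+\beta)+\sum_j(s_j-\theta)a_j\ \ge\ \theta k+\sum_{j\in L}(s_j-\theta). \tag{8}$$
There are sets $J\supseteq L$ of size $k$ with $\max_{j\in J}s_j$ arbitrarily close to $\theta$. Let $D_J$ be the projection onto $\operatorname{span}\{g_j:j\in J\}$. The operator $U(I-D_J)\in\mathcal Q^k$ has $\delta_j=0$ and $a_j=1_J(j)$, so these operators approach the bound (8).

By (7) and (8), $X$ is therefore a minimizer exactly when
$$\beta=0,\qquad \delta_j=0\ \text{ for all }j,\qquad a_j=1\ \text{ if }s_j<\theta,\qquad a_j=0\ \text{ if }s_j>\theta .$$
The first condition says that $XP=X=P'X$. The second then gives $Q=X^*U$, and so $UQ=UU^*X=X$. Thus $X=U(I-D)$ for the projection $D=P-Q$. Here $a_j=\|Dg_j\|^2$, so $D$ has rank $k$, and the last two conditions are the stated bounds on $D$. Conversely, for each such $D$, the operator $U(I-D)$ lies in $\mathcal Q^k$ and satisfies all four conditions.

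Choosing $D$ amounts to choosing a subspace of $\ker(|F|-\theta I)$ of dimension $k-\#L\ge1$. This gives the count. ∎
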